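# The Number of Reference Points Behind an Anomaly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Violations of expected utility can be read as the choices of an expected utility maximizer whose utility function is set by reference alternatives in the menu. This paper determines how far that reading goes. With $n$ prizes, every smooth monotone preference is reproduced on binary menus by a model with at most $n+1$ references. One reference suffices exactly for betweenness preferences, preferences with strictly curved indifference surfaces need exactly $n-1$, and every nonlinear probability weighting function needs at least $n-1$. Given continuity and a weak regularity condition, the lower bounds hold however the references are selected. The same theorems give exact answers for time and social preferences.

## 1 Introduction

When a model built from several assumptions fails, there is a choice about which one to blame. The Allais paradox and present bias are usually charged to *structural* assumptions, Independence and Stationarity, and most theories built to explain them keep the weak axiom of revealed preference (WARP). Lim (2024) proposes another diagnosis. His decision maker is standard within each menu, but a reference alternative sets her preference parameters. A structural anomaly is then a symptom of changing preferences and comes with violations of WARP.

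To illustrate, under risk she chooses

$$c(A)=\arg\max_{p\in A}\sum_x p(x)\,u_{r(A)}(x),$$

where $r(A)$ is the safest lottery in $A$. This accounts for the Allais pattern. It is less clear what else it accounts for, or what would be gained if another lottery, or several lotteries together, set the utility function.

This paper asks three questions. (1) *Which structural anomalies can reference dependence reproduce?* (2) *How many references does a given anomaly require?* (3) *When must the explanation violate WARP?* To answer them, I allow the parameters to be set by $k$ alternatives of the menu, selected in any manner. The *reference number* of a preference is the least $k$ with which its binary choices can be reproduced exactly.

First, the diagnosis is always available. Every smooth preference over lotteries on $n$ prizes has reference number at most $n+1$. With $2(n-1)$ references, intransitive binary behavior such as regret can be reproduced too.

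Second, its cost is governed by curvature. If an indifference surface bends the same way in $j\ge1$ independent directions at even one point, at least $j+1$ references are needed. This bound is attained for every $j$. It implies that no fixed number of references can reproduce probability weighting on all prize sets.

| Binary behavior | Reference number |
|---|---|
| Expected utility | $0$ |
| Other smooth betweenness preferences | $1$ |
| Strictly curved indifference surfaces | $n-1$ |
| Smooth nonlinear probability weighting | between $n-1$ and $n+1$ |
| Smooth non-exponential discounting | $2$ |
| Smooth inequality aversion among $N$ people | $N$ |

Counting parameters does not give these lower bounds, since a single lottery has enough coordinates to index every utility function. The obstacle is topological: continuity prevents each reference from contributing more than one degree of freedom.

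Third, a smooth preference can be explained without violating WARP exactly when it can be explained with at most one reference. Both conditions are equivalent to betweenness.

Section 2 gives the framework and the main theorems. Sections 3–5 apply them to risk, time, and social preferences. Section 6 concludes, and the Appendix contains the proofs.

### 1.1 Related literature

The closest work is Lim (2024), whose Reference Dependence axiom is the case $k=1$ of the axiom below. He characterizes three models with a single reference and shows that, within each, WARP is equivalent to the structural postulate. He also reports that local transitivity yields betweenness in his risk model. The present paper starts from an arbitrary anomaly and asks what any explanation of this kind must look like.

Single references drawn from an order also appear in Rubinstein and Salant (2006) and Kıbrıs, Masatlioglu, and Suleymanov (2023). Several references are implicit in models based on attribute ranges or minima (Kőszegi and Szeidl, 2013; Tserenjigmid, 2019; Bushong, Rabin, and Schwartzstein, 2021). Kalai, Rubinstein, and Spiegler (2002) measure departures from rationality by counting rationales on a finite set. Machina (1982) attaches a local utility function to each lottery, whereas here one function must serve a whole menu. I know of no earlier bounds on the number of references needed to reproduce a given preference.

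Several techniques have precedents. Solutions fixed by a few constraints are the subject of LP-type problems and violator spaces (Sharir and Welzl, 1992; Gärtner et al., 2008). The rule used for Theorem 3 is a relative of the smallest enclosing Bregman ball (Nock and Nielsen, 2005). Lawson (1970) relates dimension to breadth in topological semilattices, an analogue of Proposition 3, and Lemma 2 is an explicit version of an idea in Curtis and Nhu (1985). As in the theory of message spaces (Mount and Reiter, 1974; Hurwicz, 1977), a regularity condition is used to exclude space-filling encodings.

## 2 Basic Framework

Let $Y\subset\mathbb R^m\times\mathbb R$, with $m\ge1$, be a compact convex set of alternatives with nonempty interior. Write $y=(x,z)$. The canonical model is

$$U_\theta(x,z)=\theta\cdot x+z,\qquad\theta\in\Theta,$$

where $\Theta\subseteq\mathbb R^m$ is open and convex. Assume that each $U_\theta$ has a unique maximizer and a unique minimizer on $Y$. A *menu* is a finite nonempty subset of $Y$, and menus carry the Hausdorff metric. A choice correspondence $c$ selects a nonempty subset of each menu.

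**Definition 1.** A *$k$-reference representation* of $c$ is a map $A\mapsto\theta_A\in\Theta$ such that $c(A)=\arg\max_{y\in A}U_{\theta_A}(y)$ for all $A$, and:

1. *(References)* Every menu $A$ has a subset $S$, with $|S|\le k$, such that $\theta_B=\theta_A$ for all menus $B$ with $S\subseteq B\subseteq A$.
2. *(Continuity)* $c$ has a closed graph.
3. *(Regularity)* For each $N$, the map $(y_1,\dots,y_N)\mapsto\theta_{\{y_1,\dots,y_N\}}$ is piecewise Lipschitz: $Y^N$ is a countable union of sets on each of which it is Lipschitz.

Call $S$ a *reference set* of $A$. It need not be unique or come from an order. Continuity is Lim's axiom, and it holds whenever $\theta_A$ is continuous in $A$. Regularity permits kinks and jumps, and it holds for every piecewise smooth or semialgebraic rule. The case $k=0$ is the canonical model. Apart from Regularity, Lim's risk model is a special case of $k=1$.

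Condition 1 has a behavioral counterpart. Following Lim, $c$ satisfies *WARP* over a family of menus if, for members $B\subseteq A$ with $c(A)\cap B\neq\emptyset$, we have $c(B)=c(A)\cap B$. Write $p^\alpha s=\alpha p+(1-\alpha)s$ for $\alpha\in(0,1)$ and $s\in Y$. Then $c$ satisfies *Independence* over the family if, for members $A$ and $B$, the conditions $p\in c(A)$, $q\in A$, $q^\alpha s\in c(B)$ and $p^\alpha s\in B$ imply $q\in c(A)$ and $p^\alpha s\in c(B)$.

**Axiom ($k$-Reference Dependence).** Every menu $A$ has a subset $S$, with $|S|\le k$, such that $c$ satisfies WARP and Independence over the menus $B$ with $S\subseteq B\subseteq A$.

**Proposition 1.** *Suppose $c(A)=\arg\max_A U_{\theta_A}$, where $\theta_A$ is continuous in $A$. Then no other continuous map represents $c$, and condition 1 holds if and only if $c$ satisfies $k$-Reference Dependence.*

### 2.1 The reference number

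A *smooth preference* is a function $V$ that is $C^2$ on a neighborhood of $Y$ and satisfies, on $Y$,

$$V_z>0\qquad\text{and}\qquad\tau(y):=V_x(y)/V_z(y)\in\Theta.$$

The vector $\tau(y)$ is the parameter of the canonical model tangent to $V$ at $y$.

**Definition 2.** The correspondence $c$ *explains* $V$ if $c(\{a,b\})=\arg\max_{\{a,b\}}V$ for all $a,b\in Y$. The *reference number* $\rho(V)$ is the least $k$ such that $V$ is explained by some $c$ with a $k$-reference representation.

**Theorem 1.** *Every smooth preference satisfies $\rho(V)\le m+3$. The representation can be chosen with $\theta_A$ continuous in $A$.*

Call $e$ *tangent* at $y$ if $\nabla V(y)\cdot e=0$. The *curvature index* $\kappa(V)\in\{0,\dots,m\}$ is the largest dimension of a space of tangent vectors, at any interior point $y$, on which $\nabla^2V(y)$ is positive definite or negative definite. It counts the independent directions in which the decision maker strictly dislikes, or strictly likes, mixing indifferent alternatives.

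**Theorem 2.** *If $\kappa(V)\ge1$, then $\rho(V)\ge\kappa(V)+1$. Moreover, there is $\bar\varepsilon>0$ such that $k\ge\kappa(V)$ for every $k$-reference representation that agrees with $V$ on the pairs with $|V(a)-V(b)|\ge\bar\varepsilon$.*

By the second statement, settling for an approximate fit saves at most one reference relative to this bound.

Say that $V$ is *strictly curved* if, at every point of $Y$, its Hessian is definite on the whole tangent hyperplane.

**Theorem 3.** *If $V$ is strictly curved, then $\rho(V)=m+1$. The minimum is attained with $\theta_A$ continuous in $A$.*

To illustrate, take $1\le j\le m$ and

$$V(x,z)=z+\theta_0\cdot x-\varepsilon(x_1^2+\dots+x_j^2),$$

with $\theta_0\in\Theta$ and $\varepsilon>0$ small. Project a menu $A$ on its first $j$ coordinates, and let $o_A$ be the center of the smallest ball containing the projection. Set $\theta_A=\theta_0-2\varepsilon(o_A,0)$. For a pair the center is the midpoint, so $U_{\theta_A}(a)-U_{\theta_A}(b)=V(a)-V(b)$. By Lemma 1 in the Appendix, this rule is regular and has $j+1$ references. Since $\kappa(V)=j$, Theorem 2 shows that no rule has fewer.

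Continuity matters here. Without it, one could take the two highest alternatives in a fixed order as references, and use any parameter that ranks those two correctly.

### 2.2 Linking structure to rationality

A preference satisfies *betweenness* if its indifference sets are convex (Chew, 1983; Dekel, 1986).

**Proposition 2.** *For a smooth preference $V$, the following are equivalent:*

1. *$\rho(V)\le1$.*
2. *$V$ satisfies betweenness.*
3. *For some $k$, $V$ is explained by a correspondence that has a $k$-reference representation and satisfies WARP.*

*If they fail, every explanation violates WARP between some three-element menu and one of its pairs.*

The mechanism behind Theorem 2 is easiest to see in the next result, which involves no $V$.

**Proposition 3.** *Consider a $k$-reference representation with $\theta_A$ continuous in $A$. Wherever $(y_1,\dots,y_N)\mapsto\theta_{\{y_1,\dots,y_N\}}$ is differentiable at interior alternatives, its Jacobian has rank at most $k$.*

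Thus $k$ references can move at most $k$ parameters independently, although they have $k(m+1)$ coordinates. With a single reference, all parameters respond to changes in a given menu along one direction.

Finally, transitivity is not needed for an explanation to exist.

**Proposition 4.** *For every symmetric $C^1$ map $\pi:Y\times Y\to\Theta$, there is a $2(m+1)$-reference representation with $\theta_{\{a,b\}}=\pi(a,b)$ for all $a,b$.*

## 3 Risk Preference

Let $Y$ be the set of lotteries on $n\ge3$ ranked prizes. Let $z$ be the probability of the best prize and $x$ the vector of probabilities of the intermediate prizes, so $m=n-2$. Take

$$\Theta=\{0<\theta_2<\dots<\theta_{n-1}<1\}.$$

Then $U_\theta$ is expected utility with an increasing utility function normalized to $[0,1]$, and $\tau$ is Machina's local utility function.

**Probability weighting.** Rank-dependent utility (Quiggin, 1982) is

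$$V=u_1+\sum_{i=2}^n(u_i-u_{i-1})\,w(G_i),$$

where $u_1<\dots<u_n$ and $G_i$ is the probability of receiving prize $i$ or better. Suppose $w$ is $C^2$ with $w'>0$ on $[0,1]$. Then $V$ is a smooth preference.

**Corollary 1.** *If $w$ is not affine, then $n-1\le\rho(V)\le n+1$. If $w''$ never vanishes, then $\rho(V)=n-1$.*

*Proof.* In the coordinates $(G_2,\dots,G_n)$, the Hessian is diagonal with entries $(u_i-u_{i-1})w''(G_i)$. Choose $t\in(0,1)$ with $w''(t)\ne0$. There are interior lotteries with every $G_i$ close to $t$, and the Hessian is definite at those lotteries. Hence $\kappa(V)=n-2$. If $w''$ never vanishes, $V$ is strictly curved. Apply Theorems 1–3. ∎

The proof of Theorem 2 is local, so the lower bound also covers weighting functions with infinite slope at the endpoints, such as Prelec's (1998). Already with three prizes, no single-reference model reproduces any of these preferences.

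**Expectations-based reference points.** With piecewise linear gain-loss utility, the choice-acclimating model of Kőszegi and Rabin (2007) is rank-dependent with $w(G)=G-\Lambda G(1-G)$ (Masatlioglu and Raymond, 2016). In that model each lottery is evaluated against itself. For $0<\Lambda<1$, obtaining the same binary choices from one utility function per menu takes exactly $n-1$ references.

**Regret.** In Fishburn's (1982) skew-symmetric bilinear model, $a$ is weakly preferred to $b$ when $a^\top Mb\ge0$, where $M=-M^\top$. Suppose the entries of $M$ increase strictly in the row index. Since

$$(a-b)^\top M(a+b)=2a^\top Mb,$$

the increasing utility function $M(a+b)$ reproduces the choice from $\{a,b\}$. After normalizing it, Proposition 4 gives an explanation with $2(n-1)$ references.

**Allais in WARP violations.** In Lim's model, where safer lotteries are the references, WARP forces expected utility. Proposition 2 identifies what survives when references are unrestricted. A betweenness preference can be explained with full rationality, by taking the best lottery as the reference. Every other smooth preference forces a WARP violation on a menu consisting of two indifferent lotteries and a mixture of them.

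## 4 Time Preference

Fix a positive, continuous, strictly increasing consumption utility $u$. Describe a dated payment by its date $x$ and by $z=\log u(\text{payment})$, and let $Y$ be a rectangle. With $\Theta=(-\infty,0)$, the canonical model is exponential discounting with factor $e^\theta$. A positive $C^2$ discount function $D$ with $D'<0$ gives the smooth preference $V=z+\log D(x)$.

**Corollary 2.** *If $\log D$ is not affine, then $\rho(V)=2$.*

*Proof.* We have $\kappa(V)=1$, so $\rho(V)\ge2$. For the upper bound, let $\theta_A$ be the average of $D'/D$ between the earliest and latest dates in $A$, or its value if they coincide. This rule is Lipschitz and has two references. For a pair, $\theta_A(x_a-x_b)=\log D(x_a)-\log D(x_b)$. ∎

Lim's model uses the earliest date alone. Holding $u$ fixed, reproducing hyperbolic discounting requires exactly one more reference, and the latest date will do.

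## 5 Social Preference

Let $Y$ be a box of positive payoff vectors for $N\ge2$ people. Let $z$ be the decision maker's payoff and $x$ the payoffs of the others, and take $\Theta=(0,\infty)^{N-1}$. The canonical model is linear altruism, a narrower baseline than Lim's quasi-linear one.

**Corollary 3.** *If $V(y)=\sum_{i=1}^N f_i(y_i)$, with each $f_i$ of class $C^2$ and $f_i'>0>f_i''$, then $\rho(V)=N$.*

*Proof.* The Hessian is negative definite, so Theorem 3 applies with $m=N-1$. ∎

This covers the CES preferences with finite positive elasticity used by Andreoni and Miller (2002). Such inequality aversion can be reproduced by menu-dependent linear altruism, but only with as many reference allocations as there are people.

## 6 Conclusion

Every smooth structural anomaly can be attributed to reference dependence, and curvature limits how economically this can be done. Once the number of references is fixed, the hypothesis has testable content in binary choices alone.

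Two questions remain open. For inverse-S probability weighting, the reference number is determined here only to within two. I also do not know whether the lower bound survives without Regularity, which enters its proof only in the final dimension count.

## Appendix: Proofs

### A.1 Minimax rules

**Lemma 1.** *Let $Z$ be a compact subset of a Euclidean space and $C\subset\mathbb R^m$ a compact polytope. For $i=1,\dots,s$, let $F_i(a,u)$ and $\nabla_uF_i(a,u)$ be $C^1$ near $Z\times C$. Suppose every $\nabla_u^2F_i$ is positive semidefinite and $\nabla_u^2F_1$ is positive definite. For finite nonempty $A\subseteq Z$, define*

$$\theta_A=\arg\min_{u\in C}\sum_{i=1}^s\max_{a\in A}F_i(a,u).$$

*Then $\theta_A$ is continuous in $A$, satisfies Regularity, and satisfies condition 1 with $k=m+s$.*

*Proof.* The objective is jointly continuous and strictly convex in $u$. So its minimizer is unique and continuous in $A$.

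Write $C=\{u:\nu_l\cdot u\le b_l\text{ for all }l\}$ and $t_i=\max_{a\in A}F_i(a,u)$. A point $u\in C$ is optimal if and only if there are nonnegative multipliers with

$$\sum_{i,a}\lambda_{ia}\nabla_uF_i(a,u)+\sum_l\mu_l\nu_l=0,\qquad\sum_a\lambda_{ia}=1\quad(i=1,\dots,s),\tag{1}$$

$$F_i(a,u)=t_i\ \text{ if }\lambda_{ia}>0,\qquad\nu_l\cdot u=b_l\ \text{ if }\mu_l>0.\tag{2}$$

System (1) consists of $m+s$ linear equations in the multipliers. By Carathéodory's theorem, we may assume that the columns with positive multipliers are linearly independent. Let $S$ consist of the elements $a$ with some $\lambda_{ia}>0$. Then $|S|\le m+s$. The same multipliers certify that $u$ is optimal for every $B$ with $S\subseteq B\subseteq A$.

For Regularity, list $A$ as $(a_1,\dots,a_N)$ and fix one of the finitely many patterns of positive multipliers. Then (1)–(2) is a square $C^1$ system in $(u,t,\lambda,\mu)$. I claim its Jacobian is nonsingular at each solution with positive multipliers and independent columns.

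Let $(\dot u,\dot t,\dot\lambda,\dot\mu)$ lie in the kernel. Multiply the linearization of the first equation in (1) by $\dot u$ and use the other linearized equations. This gives

$$\dot u^\top\Big(\sum_{i,a}\lambda_{ia}\nabla_u^2F_i\Big)\dot u=0.$$

Hence $\dot u=0$. Then $\dot t=0$ by (2), and $\dot\lambda=\dot\mu=0$ by independence.

By the implicit function theorem, the solutions near each such point lie on the graph of a Lipschitz function of $(a_1,\dots,a_N)$. Countably many of these neighborhoods cover all such solutions, which proves Regularity. ∎

In the next two proofs, $C\subset\Theta$ is a compact polytope whose interior contains $\operatorname{conv}\tau(Y)$.

### A.2 Proof of Theorem 1

Apply Lemma 1 with

$$F_1=\varepsilon|u-\tau(a)|^2,\qquad F_2=U_u(a)-V(a),\qquad F_3=-F_2.$$

This gives an $(m+3)$-reference representation. It remains to show that it explains $V$ when $\varepsilon>0$ is small.

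Take $a\ne b$ and put $\theta=\theta_{\{a,b\}}$, $\Delta=a-b=(\Delta x,\Delta z)$ and $\Delta V=V(a)-V(b)$. The objective is

$$\varepsilon\Pi(u)+|U_u(\Delta)-\Delta V|,\qquad\text{where }\ \Pi(u)=\max_{y\in\{a,b\}}|u-\tau(y)|^2.$$

Suppose $U_\theta$ and $V$ rank the pair differently. After exchanging $a$ and $b$ if necessary,

$$U_\theta(\Delta)\le0\le\Delta V\qquad\text{and}\qquad U_\theta(\Delta)<\Delta V.$$

Near $\theta$, the objective then differs by a constant from the convex function $\varepsilon\Pi(u)-U_u(\Delta)$. So $\theta$ minimizes that function on $C$, and the minimum is nonnegative.

Define

$$\mu=\int_0^1V_z(b+s\Delta)\,ds,\qquad\bar u=\frac1\mu\int_0^1V_x(b+s\Delta)\,ds.$$

Then $\bar u$ is a weighted average of $\tau$ along the segment, and $U_{\bar u}(\Delta)=\Delta V/\mu$. This identity bounds $|\Delta|$ by a constant times $|\Delta x|+\Delta V$.

Choose $t>0$, independent of the pair, such that $\bar u+t\Delta x\in C$. Since $\tau$ is Lipschitz and $\Delta V$ is bounded, there is a constant $K$, also independent of the pair, with

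$$\Pi(\bar u+t\Delta x)\le K(|\Delta x|^2+\Delta V).$$

Evaluating the convex function at $\bar u+t\Delta x$ gives

$$0\le\varepsilon K(|\Delta x|^2+\Delta V)-\Delta V/\mu-t|\Delta x|^2.$$

If $\varepsilon K<\min\{t,\,1/\max_YV_z\}$, this forces $\Delta x=0$ and $\Delta V=0$. Hence $a=b$, a contradiction. ∎

### A.3 Proof of Theorem 2

The idea is to make the parameter take an open set of values on menus whose elements all lie on countably many fixed curves. On those curves, each reference carries one real number. The following lemma lets such a menu move in $j$ dimensions.

**Lemma 2.** *Let $\Gamma$ be the union of the axis-parallel lines through the points of $h\mathbb Z^j$. There is a Hausdorff-continuous map $\Phi$ from $\mathbb R^j$ to the finite nonempty subsets of $\Gamma$ such that every point of $\Phi(\xi)$ is within $(j+2)h$ of $\xi$.*

*Proof.* By scaling, take $h=1$. For each $v\in\mathbb Z^j$ with $\|\xi-v\|_1\le j+1$, and each lattice neighbor $v'$ of $v$, put in $\Phi(\xi)$ the point

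$$v+\min\{1,\ j+1-\|\xi-v\|_1\}\,(v'-v).$$

The set is finite and nonempty, the distance bound holds, and each point moves continuously while it is present.

Points appear or disappear only when $\|\xi-v\|_1=j+1$, and they are then located at $v$. In that case some coordinate of $\xi-v$ exceeds $1$ in absolute value. So a neighbor $v''$ of $v$ has $\|\xi-v''\|_1=j$. The point sent from $v''$ toward $v$ is also at $v$, and it remains present for all nearby $\xi$. Hence $\Phi$ is continuous. ∎

Let $j=\kappa(V)$, and let $c$ explain $V$ and have a $k$-reference representation.

**Step 1: A surface on which preference opposes height.** Choose an interior point $o$ and a $j$-dimensional space $T$ of tangent vectors on which $\nabla^2V(o)$ is definite. Work in the affine slice through $o$ spanned by $T$ and the $z$-axis. Use coordinates $(\xi,z)\in\mathbb R^j\times\mathbb R$, with origin $o$ and $\xi\in T$, and call $z$ the *height*.

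On the slice, $U_{\theta_A}$ equals $\varphi_A\cdot\xi+z$ up to a constant. The *slope* $\varphi_A\in\mathbb R^j$ is an affine function of $\theta_A$.

Normalize $V(o)=0$. The equation $V+z=0$ defines a $C^2$ graph $z=g(\xi)$ near $o$. It has $g(0)=0$, $\nabla g(0)=0$ and $\nabla^2g(0)$ definite. Choose $\sigma\in\{1,-1\}$ and $R>0$ so that, for $|\xi|\le3R$, the function $\sigma g$ is strictly convex and $q(\xi):=(\xi,g(\xi))$ is interior to $Y$. Note that

$$V(q(\xi))=-g(\xi).$$

Call a pair *reversed* if its elements have different heights and $V$ strictly prefers the lower one. Then $\{q(\xi),q(\lambda\xi)\}$ is reversed whenever $\xi\ne0$ and $0<\lambda<1$.

Choose $\bar\xi\ne0$ with $|\bar\xi|<R$. Let $E$ be the closed ball of radius $R$ around $\bar\xi$, and put $\gamma=g(\bar\xi)$. If $\bar\xi$ is close enough to $0$, then

$$0<\sigma\gamma<\min_{\partial E}\sigma g.$$

Choose a closed ball $E_0=\{|\xi|\le r\}\subset E$, with $r>0$, on which $|g|<|\gamma|$.

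Put $p=(\bar\xi,\gamma+\eta)$ with $\eta>0$. Then $V(p)>-\gamma$, and $V(p)\to-\gamma$ as $\eta\to0$. Fix $\eta$ so small that $p$ is interior and the following hold for $\xi\in E$:

- **(a)** If $g(\xi)\ge\gamma$, then $V(p)>V(q(\xi))$. If $g(\xi)\le\gamma$, then $q(\xi)$ is strictly lower than $p$.
- **(b)** The pair $\{p,q(\xi)\}$ is reversed for $\xi\in\partial E\cup E_0$. On $\partial E$, the preferred element is $p$ if $\sigma=1$ and $q(\xi)$ if $\sigma=-1$.

**Step 2: The menus.** Continuity has the following consequence.

> $(*)$ Consider a compact set of pairs $(a,b)$ in the slice with $a\neq b$ and $c(\{a,b\})=\{a\}$. For all small $\varepsilon>0$, a menu in the slice within $\varepsilon$ of one of these pairs has all its chosen elements within $\varepsilon$ of $a$. If the pairs are reversed, the slope of such a menu has norm greater than $\varepsilon$.

If the first claim failed, a convergent subsequence would give $b\in c(\{a,b\})$. For the second, a slope near zero would make the elements near the higher point $b$ better than those near $a$.

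Fix $\varepsilon$ so that $(*)$ applies to the pairs $\{p,q(\xi)\}$, $\xi\in E$, with $g(\xi)\ge\gamma$, and to those with $\xi\in\partial E\cup E_0$. Also take $\varepsilon$ small relative to the quantities fixed in Step 1. In particular, require $\varepsilon<1$, $2\varepsilon<R/j$, and $2\varepsilon<|p-q(\xi)|$ on $E$.

Fix $\lambda\in(0,1)$ with $|q(\lambda\xi)-q(\xi)|<\varepsilon/2$ on $E$. Choose $\varepsilon'<\varepsilon/2$ so that $(*)$ applies, with $\varepsilon'$, to the reversed pairs $\{q(\xi),q(\lambda\xi)\}$ with $\xi\in E$ and $|\xi|\ge r$. Take $\Phi$ from Lemma 2 with a mesh so fine that

$$Q(\xi):=\{q(\zeta),\,q(\lambda\zeta):\zeta\in\Phi(\xi)\}$$

is within $\varepsilon'$ of $\{q(\xi),q(\lambda\xi)\}$ for all $\xi\in E$.

Let $d_0,\dots,d_j$ be unit vectors forming a regular simplex centered at $0$ in $\mathbb R^j$. Then $\max_i\omega\cdot d_i\ge|\omega|/j$ for every $\omega$. Put $\delta=\varepsilon'/3$. For $(u,t)\in\mathbb R^j\times\mathbb R$ with $|u|,|t|<\delta$, define the *probes*

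$$p_i=(\bar\xi+\delta d_i,\ \gamma+\eta+t-\delta\,u\cdot d_i),\qquad i=0,\dots,j.$$

They tie exactly when the slope is $u$. The menu

$$A(\xi)=\{p_0,\dots,p_j\}\cup Q(\xi)$$

is continuous in $\xi$ and lies within $\varepsilon$ of $\{p,q(\xi)\}$.

**Step 3: For every $(u,t)$, some $\xi\in E$ has $\varphi_{A(\xi)}=u$.** For $a=(\xi_a,z_a)$, define

$$H(a)=z_a-(\gamma+\eta+t)+u\cdot(\xi_a-\bar\xi).$$

This function vanishes on the probes. Since $\varepsilon$ is small, (a) gives $H<0$ on $Q(\xi)$ when $g(\xi)\le\gamma$. Likewise, (b) gives $H>0$ on $Q(\xi)$ when $\sigma=1$ and $\xi\in\partial E$. When $g(\xi)\ge\gamma$, only probes are chosen, by (a) and $(*)$. So for every $\xi$, each chosen element of $A(\xi)$ has $H\le0$.

Suppose that $\omega=\omega(\xi):=\varphi_{A(\xi)}-u$ is nonzero for all $\xi\in E$. Up to a constant, the utility of $a$ in $A(\xi)$ is

$$\omega\cdot(\xi_a-\bar\xi)+H(a).$$

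The best probe has utility at least $\delta|\omega|/j$. Let

$$\Psi(\xi)=\operatorname{conv}\{\xi_a-\bar\xi:a\in c(A(\xi))\}.$$

Since chosen elements have $H\le0$,

$$\omega\cdot v\ge\delta|\omega|/j>0\qquad\text{for all }v\in\Psi(\xi).\tag{3}$$

The correspondence $\Psi$ is bounded and has nonempty convex values. By Continuity it has a closed graph. Apply Kakutani's theorem, on the product of $E$ and a large ball, to

$$(\xi,v)\mapsto\Big(\arg\max_{\xi'\in E}\sigma v\cdot\xi'\Big)\times\Psi(\xi).$$

At a fixed point, $v\in\Psi(\xi)$ is nonzero by (3). Hence $\xi\in\partial E$ and

$$\xi-\bar\xi=\sigma Rv/|v|.\tag{4}$$

If $\sigma=-1$, then (b) and $(*)$ put all chosen elements within $\varepsilon$ of $q(\xi)$. So $v$ is within $\varepsilon<R$ of $\xi-\bar\xi$, which gives $v\cdot(\xi-\bar\xi)>0$. This contradicts (4).

If $\sigma=1$, only probes are chosen, so $|v|\le\delta$. Then (3) and (4) give $\omega\cdot(\xi-\bar\xi)\ge R|\omega|/j$. Every element of $Q(\xi)$ therefore has utility above $(R/j-\varepsilon)|\omega|>\delta|\omega|$. No probe has utility above $\delta|\omega|$, so no probe is chosen, a contradiction.

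**Step 4: One reference is a probe.** Take $\xi$ from Step 3. Since $|u|<\varepsilon$, (b) and $(*)$ imply $\xi\notin E_0$. Then $(*)$ with $\varepsilon'$ implies $\varphi_{Q(\xi)}\ne u$.

Let $S$ be a reference set of $A(\xi)$. If $S\subseteq Q(\xi)$, condition 1 would give $\varphi_{Q(\xi)}=u$. Hence $S$ contains a probe $p_i$, and $\varphi_S=u$.

**Step 5: Counting dimensions.** All elements of the menus $A(\xi)$ lie on countably many Lipschitz curves that do not depend on $(u,t)$. These are the $j+1$ vertical lines carrying the probes, and the images of the grid lines in $\{|\zeta|\le3R\}$ under $\zeta\mapsto q(\zeta)$ and $\zeta\mapsto q(\lambda\zeta)$.

List $S$ as a $k$-tuple beginning with $p_i$, with repetitions if needed. Given the curves on which its entries lie, the tuple is described by $k$ real numbers. The first is the height $z_i$ of $p_i$. These numbers determine

$$u=\varphi_S,\qquad t=z_i-\gamma-\eta+\delta\,\varphi_S\cdot d_i.$$

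By Regularity, the open set $\{|u|,|t|<\delta\}\subset\mathbb R^{j+1}$ is thus covered by countably many Lipschitz images of subsets of $\mathbb R^k$. If $k\le j$, each image has Lebesgue measure zero, which is impossible. Hence $k\ge j+1$.

For the second statement, use $Q(\xi)=q(\Phi(\xi))$ and $\varepsilon'=\varepsilon/3$, and omit $E_0$ and Step 4. Step 3 uses only the comparisons of $p$ with $q(\xi)$ for $g(\xi)\ge\gamma$ or $\xi\in\partial E$. Their utility gaps are bounded below by some $\bar\varepsilon>0$ fixed in Step 1. If $k=0$, the slope is constant, contradicting Step 3. Otherwise $u=\varphi_S$ for a nonempty reference set $S$, and counting dimensions for $u$ alone gives $k\ge j$. ∎

### A.4 Proof of Theorem 3

Theorem 2 gives $\rho(V)\ge m+1$. For the upper bound, note that the sign of the curvature is constant on the connected set $Y$. Suppose first that it is negative.

**Step 1: A concave extension.** The Hessian of $-e^{-KV}$ is a positive multiple of $\nabla^2V-K\nabla V\nabla V^\top$. By compactness, this is negative definite throughout $Y$ for large $K$. The transformation changes neither the preference nor $\tau$. So assume that $\nabla^2V$ is negative definite on an open neighborhood $O$ of $Y$.

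We extend $V$ by a standard argument (cf. Yan, 2014). Since $Y$ is the intersection of the closed balls containing it, finitely many of them have intersection $Y_1\subset O$. Let their centers and radii be $o_l$ and $R_l$, and put

$$\beta(y)=\sum_l\big(|y-o_l|^2-R_l^2\big)_+^3.$$

This function is $C^2$ and convex, vanishes on $Y_1$, and has positive definite Hessian outside $Y_1$.

Let $\chi$ be a smooth function with compact support in $O$ that equals $1$ near $Y_1$. For large $K'$, the function $\chi V-K'\beta$ has negative definite Hessian everywhere and tends to $-\infty$ at infinity. It agrees with $V$ on $Y$. Call it $V$ from now on.

**Step 2: The rule.** For $v<\max V$, define the expenditure function

$$e(u,v)=\min\{U_u(y):y\in\mathbb R^{m+1},\ V(y)\ge v\}.$$

Its unique minimizer $y^*=(x^*,z^*)$ is characterized by $V(y^*)=v$ and $(u,1)=\lambda\nabla V(y^*)$ with $\lambda>0$. The bordered Hessian is nonsingular, so $y^*$ is $C^1$. The envelope theorem gives $e_v=\lambda>0$ and $\nabla_ue=x^*$.

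Differentiating the first-order conditions in a direction $\dot u\neq0$ gives $\dot y^*\ne0$ and

$$\dot u\cdot\dot x^*=\lambda\,\dot y^{*\top}\nabla^2V\,\dot y^*<0.$$

So $\nabla_u^2e$ is negative definite.

For $a\in Y$ we have $\nabla V(a)\ne0$, and hence $V(a)<\max V$. Define

$$F(a,u)=U_u(a)-e(u,V(a)).$$

Then $F\ge0$ and $F(a,\tau(a))=0$. Lemma 1, with $s=1$ and $F_1=F$, gives an $(m+1)$-reference representation.

**Step 3: Binary menus.** Let $\theta=\theta_{\{a,b\}}$. If $F(a,\theta)>F(b,\theta)$, then $\theta$ is a local, and hence global, minimizer of $F(a,\cdot)$ on $C$. This gives $F(a,\theta)=0>F(b,\theta)$, which is impossible. By symmetry, $F(a,\theta)=F(b,\theta)$. Therefore

$$U_\theta(a)-U_\theta(b)=e(\theta,V(a))-e(\theta,V(b)),$$

which has the sign of $V(a)-V(b)$.

If the curvature is positive, apply the construction to $\hat V(y)=-V(-y)$ on $-Y$. This gives a continuous rule $\hat\theta$, and $\theta_A=\hat\theta_{-A}$ explains $V$. ∎

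### A.5 Proofs of Propositions 1–4

**Proof of Proposition 1.** Condition 1 implies the axiom, because a single linear utility governs all menus between $S$ and $A$.

Conversely, fix $A$ and let $\mathcal B$ be the set of menus $B\subset A$ with $\theta_B\ne\theta_A$. For each $B\in\mathcal B$, choose $e_B$ with

$$U_{\theta_A}(e_B)>0>U_{\theta_B}(e_B).$$

Move the elements of $A$ slightly into the interior of $Y$. Then choose a small $\alpha\in(0,1)$ and a small $\varepsilon>0$, and replace each moved element $a$ by the cluster

$$\Big\{a+\varepsilon\sum_{B\in\mathcal B}\eta_Be_B:\ \eta_B\in\{0,\alpha,1\}\Big\}.$$

For $B\subseteq A$, let $B'$ be the union of the clusters of its elements. We can arrange three things: the clusters are disjoint subsets of $Y$; the strict inequalities hold with $A',B'$ in place of $A,B$; and $(y'-\alpha y)/(1-\alpha)\in Y$ for all $y,y'\in A'$.

Fix $B\in\mathcal B$. Any $p\in c(A')$ has $\eta_B=1$, and any $q'\in c(B')$ has $\eta_B=0$. Put

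$$q=p-\varepsilon e_B\in A',\qquad p'=q'+\alpha\varepsilon e_B\in B',\qquad s=\frac{q'-\alpha q}{1-\alpha}.$$

Then $q'=q^\alpha s$ and $p'=p^\alpha s$, but $q\notin c(A')$. So Independence fails over $\{A',B'\}$.

Let $S'$ be the set that the axiom provides for $A'$. No $B'$ with $B\in\mathcal B$ can contain $S'$. Hence the elements of $A$ whose clusters meet $S'$ form a reference set of size at most $k$.

Finally, suppose two continuous maps representing $c$ differ at $A$. Use the same construction with a single direction that separates their values. On the resulting menu, one map chooses only elements with $\eta=1$ and the other only elements with $\eta=0$, a contradiction. ∎

**Proof of Proposition 2.** *(1) implies (2).* By Theorem 2, $\kappa(V)=0$. So each indifference set in the interior of $Y$ is locally the graph of a function with zero Hessian. Each of its connected components therefore lies in a hyperplane. The component is open and closed in that hyperplane's intersection with the interior of $Y$, so it equals that intersection.

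Consequently, if the derivative of $V$ along an interior segment vanishes somewhere, $V$ is constant on the segment. Thus $V$ is monotone on every interior segment and, by continuity, on every segment. This gives betweenness.

*(2) implies (1) and (3).* Betweenness and continuity make $V$ monotone on segments. So $V(b)\ge V(a)$ implies $U_{\tau(a)}(b-a)\ge0$, and likewise with both inequalities reversed.

Suppose $V(b)>V(a)$ but $U_{\tau(a)}(b-a)=0$. Then $b$ is a local, and hence global, minimizer of $U_{\tau(a)}$ on $Y$. So is $a$, contradicting uniqueness. The opposite case is symmetric. Thus $U_{\tau(a)}(b-a)$ always has the sign of $V(b)-V(a)$.

If $a\ne b$ are indifferent, their tangent hyperplanes both meet the interior of $Y$, because extrema are unique. They also cut out the same indifference set. Hence $\tau(a)=\tau(b)$.

We may therefore define $\theta_A=\tau(a)$ for any $V$-best $a\in A$. This is a $1$-reference representation of $c(A)=\arg\max_AV$, which satisfies WARP.

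*(3) implies (2), and the last claim.* Suppose $a$ and $b$ are indifferent but some mixture $d$ of them is not indifferent to them. The $V$-best subset of $\{a,b,d\}$ is $\{d\}$ or $\{a,b\}$. Neither is the set of maximizers of a linear function on that menu. But $c$ agrees with $V$ on pairs, so WARP between the triple and its pairs would force $c(\{a,b,d\})$ to be the $V$-best subset. ∎

**Proof of Proposition 3.** Suppose the rank is at least $j>k$. Then there are affine maps $y_1(\xi),\dots,y_N(\xi)$ on $\mathbb R^j$ and an affine map $L:\mathbb R^m\to\mathbb R^j$ such that

$$L\big(\theta_{\{y_1(\xi),\dots,y_N(\xi)\}}\big)=\xi+o(|\xi|).$$

Choose $r$ so small that the error is at most $r/4$ for $|\xi|\le r$, and all $y_i(\xi)$ lie in $Y$ for $|\xi|\le2r$.

Replace the menu by $\{y_i(\zeta):i\le N,\ \zeta\in\Phi(\xi)\}$. As the mesh shrinks, the resulting map converges uniformly to the original one, by continuity of $\theta$ and compactness. For a fine mesh it is therefore a continuous map within $r/2$ of the identity on $\{|\xi|\le r\}$. By Brouwer's theorem, its image contains the ball of radius $r/2$.

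But each value is determined by at most $k$ points lying on countably many fixed lines. By Regularity the image has measure zero, a contradiction. ∎

**Proof of Proposition 4.** Let $K$ be a Lipschitz constant for $\pi$, and let $C\subset\Theta$ be a compact polytope containing its range. Apply Lemma 1 with $Z=Y\times Y$, $s=1$ and

$$F_1((a,b),u)=|u-\pi(a,b)|^2+K^2|a-b|^2.$$

Assign to each menu $A$ the minimizer for $A\times A$. This rule is continuous and regular. It is fixed by at most $m+1$ pairs, and hence by at most $2(m+1)$ alternatives.

For $A=\{a,b\}$, the objective exceeds $K^2|a-b|^2$ unless $u=\pi(a,b)$. At that point it equals $K^2|a-b|^2$, because $\pi(a,a)$ and $\pi(b,b)$ are within $K|a-b|$ of $\pi(a,b)$. Hence $\theta_{\{a,b\}}=\pi(a,b)$. ∎
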